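# A short proof of Braun's theorem on automorphisms of dimension groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braun proved that every subgroup $H$ of the positive rationals is the full automorphism group of a dimension group, acting on the order unit by multiplication. We give a short elementary proof. The dimension group consists of piecewise linear functions with integer slopes on a star that has one leg of length $h$ for each $h\in H$. Its only automorphisms are the dilations of the star.

## 1. Introduction

We use the definitions of [2]. An *order unit* of a partially ordered abelian group is an element $u\ge 0$ such that every element is at most $nu$ for some positive integer $n$. A *dimension group* $(D,\le,u)$ is a countable partially ordered abelian group with an order unit, in which every finite subset lies in a subgroup that is isomorphic, with the induced order, to some $\mathbb Z^n$ with the product order. This last condition is called *E-ultrasimplicial* in [3]. It is stronger than the usual requirement of being a direct limit of such groups, and we verify it in this strong form.

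We write $\operatorname{Aut}(D,\le)$ for the automorphism group of $D$ as an ordered group. Its elements need not fix $u$.

**Theorem 1** (Braun [2, Theorem 1.1]). *For every subgroup $H\le\mathbb Q_+^\times$ there are a dimension group $(D,\le,u)$ and an isomorphism*
$$H\longrightarrow\operatorname{Aut}(D,\le),\qquad q\longmapsto\Phi_q,$$
*such that $\Phi_q(u)=qu$ for all $q\in H$.*

**Previous work.** If $H$ is generated by a set $P$ of primes, one can take $D=\mathbb Z[P^{-1}]$. This case was known earlier; see [2, §1.1]. The only proof of the general case that I know of is Braun's [2, §§3–7], which has three stages.

1. Corner's realization method (see [4]), using algebraically independent elements of the $\mathbb Z$-adic completion of $\mathbb Z$, gives an abelian group $G$ with endomorphism ring $\mathbb ZH$.
2. A recursive choice of bases and of four integer sequences gives compatible orders on finite-rank subgroups of $\mathbb Q\oplus G$.
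3. A separate argument excludes the remaining unwanted automorphisms.

**What is new.** We give a different construction, and a proof of Theorem 1 in full that quotes no outside results. The group is defined explicitly, with no auxiliary choices. Its order is pointwise, so there are no compatibility estimates. No realization theorem, completion or group ring is needed. The proof also shows that **$D$ can be taken to be lattice-ordered**.

**Sources of ideas.** Obtaining ordered subgroups $\mathbb Z^n$ from piecewise linear functions on a subdivision is a standard technique; see Mundici [7]. Reading off a map of spaces from the images of the coordinate functions is the idea behind Baker–Beynon duality [1]. Song [8] proved that semiring isomorphisms between the function semifields of tropical curves, which are finite metric graphs, induce dilations. He or she also recognizes the constants by divisibility, as we do. Step 3 below is an analogue of Song's theorem for our infinite star, where there is a short direct argument.

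Section 2 contains the whole proof. Section 3 recalls the standard deduction of the classification of matrix types.

## 2. Proof of Theorem 1

If $H=\{1\}$, take $D=\mathbb Z$ and $u=1$. From now on $H$ is nontrivial, and therefore infinite.

### The construction

Let
$$X=\Big\{x\in\prod_{h\in H}[0,h]\ :\ x\text{ has at most one nonzero coordinate}\Big\},$$
where the intervals are real and $X$ has the topology induced from the product. Let $o$ be the origin and $t_h\colon X\to\mathbb R$ the $h$-th coordinate function. The *leg* $L_h$ is the set of points at which all coordinates other than $t_h$ vanish. We identify $L_h$ with $[0,h]$. Thus $X$ is a star whose legs meet at $o$.

Let $D$ be the group of all functions $f\colon X\to\mathbb R$ such that

- on each leg, $f$ is continuous and consists of finitely many linear pieces $t\mapsto at+b$ with $a\in\mathbb Z$ and $b\in\mathbb Q$;
- $f$ is constant on all but finitely many legs.

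Order $D$ pointwise. We identify rational numbers with constant functions and put $u=1$.

The group $D$ is closed under pointwise maximum and minimum, so it is lattice-ordered. Write $g^+=\max(g,0)$. Breakpoints of functions in $D$ are rational, because two different pieces can meet only at a rational point. Hence every $f\in D$ is a finite sum
$$f=c+\sum_i a_i\,(t_{h_i}-r_i)^+,\qquad a_i\in\mathbb Z,\quad c,r_i\in\mathbb Q,\quad 0\le r_i<h_i. \tag{1}$$
Indeed, take $c=f(o)$, one term for each nonzero initial slope, and one term for each change of slope. By (1), $D$ is countable, and its elements are bounded and continuous on $X$. In particular, $u$ is an order unit.

### Step 1. $D$ is a dimension group

Given finitely many elements of $D$, write them in the form (1). Let $N$ be a common denominator of all the numbers $c,h_i,r_i$ that occur. Cut the finitely many legs $L_{h_i}$ into segments of length $1/N$. Let $V$ be the finite set consisting of $o$ and the endpoints of these segments.

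Every function $V\to\frac1N\mathbb Z$ extends uniquely to a function on $X$ that is linear on each segment and constant on the other legs. The slopes of the extension are integers, so it belongs to $D$. It is nonnegative exactly when its values on $V$ are nonnegative. These extensions therefore form a subgroup that is order-isomorphic to $\mathbb Z^V$. By the choice of $N$, this subgroup contains the given elements.

### Step 2. $H$ acts on $D$

For $q\in H$, let $\delta_q\colon X\to X$ be the bijection that maps each leg $L_h$ onto $L_{qh}$ by $t\mapsto qt$. Put
$$\Phi_q f=q\cdot f\circ\delta_q^{-1}.$$
This turns a piece $at+b$ on $L_h$ into the piece $at+qb$ on $L_{qh}$, so $\Phi_q$ maps $D$ into $D$. It is additive and preserves order. Moreover, $\Phi_p\Phi_q=\Phi_{pq}$, $\Phi_1=\mathrm{id}$ and $\Phi_q u=qu$. Hence $q\mapsto\Phi_q$ is an injective homomorphism $H\to\operatorname{Aut}(D,\le)$.

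### Step 3. There are no other automorphisms

Let $\Phi\in\operatorname{Aut}(D,\le)$. As an order isomorphism, $\Phi$ preserves maxima and minima.

**(a) $\Phi$ scales the constants.** An element of $D$ is divisible in $D$ by every positive integer exactly when all its slopes vanish, that is, when it is constant. So $\Phi$ restricts to an order automorphism of $\mathbb Q$. Thus there is a rational $q>0$ with $\Phi(c)=qc$ for all $c\in\mathbb Q$.

**(b) $\Phi$ comes from a homeomorphism of $X$.** Apply $\Phi$ to the relations $0\le t_h\le h$ and $\min(t_h,t_k)=0$ for $h\ne k$. We find that $0\le q^{-1}\Phi t_h\le h$, and that at each point at most one of the functions $\Phi t_h$ is nonzero. Hence
$$\sigma(x)=\big(q^{-1}(\Phi t_h)(x)\big)_{h\in H}$$
defines a map $\sigma\colon X\to X$. It is continuous because its coordinates are. We have
$$\Phi f=q\cdot f\circ\sigma\qquad(f\in D). \tag{2}$$
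Indeed, this holds for the constants and for the $t_h$. Both sides are additive in $f$ and commute with taking positive parts, so (2) follows from (1).

The same argument for $\Phi^{-1}$ gives a continuous map $\tau\colon X\to X$ with
$$\Phi^{-1}f=q^{-1}\cdot f\circ\tau\qquad(f\in D). \tag{3}$$
By (2) and (3), $t_h\circ\sigma\circ\tau=t_h=t_h\circ\tau\circ\sigma$ for every $h$. So $\sigma$ and $\tau$ are mutually inverse homeomorphisms.

**(c) The homeomorphism is a dilation.** The connected components of $X\setminus\{o\}$ are the infinitely many sets $L_h\setminus\{o\}=\{t_h>0\}$, since these are open, connected and disjoint. Removing any other point from $X$ leaves at most two components. Therefore $\tau$ fixes $o$ and permutes the legs.

Fix $h\in H$ and let $\tau(L_h)=L_k$. The restrictions $\tau\colon[0,h]\to[0,k]$ and $\sigma\colon[0,k]\to[0,h]$ are homeomorphisms fixing $0$, so they are strictly increasing. By (3) and (2),
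$$q^{-1}\tau=(\Phi^{-1}t_k)|_{L_h},\qquad q\,\sigma=(\Phi t_h)|_{L_k}.$$
These two functions are thus piecewise linear with positive *integer* slopes, and they vanish at $0$. Consequently
$$q^{-1}\tau(s)\ge s\quad(0\le s\le h),\qquad q\,\sigma(t)\ge t\quad(0\le t\le k).$$
Putting $t=\tau(s)$ gives $qs\le\tau(s)\le qs$, so $\tau(s)=qs$.

In particular $k=\tau(h)=qh$, whence $q=k/h\in H$. As $h$ was arbitrary, $\tau=\delta_q$. Now (2) says that $\Phi=\Phi_q$. This proves Theorem 1. ∎

**Remark.** After collecting like terms, the expression (1) is unique. So for every nontrivial $H$ the underlying group of $D$ is the same: the direct sum of $\mathbb Q$ and a free abelian group of countably infinite rank. In [2], $H$ is encoded in the abelian group $D/\mathbb Qu$, which is why Corner's method is needed there. Here $H$ is encoded entirely in the order.

## 3. The application to matrix types

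For completeness we derive the result in the title of [2]. This deduction is standard, and no novelty is claimed for it.

Let $F$ be a field or a principal ideal domain. Algebras and their homomorphisms are unital. An $F$-algebra is *matricial* if it is a finite product of matrix algebras over $F$. It is *ultramatricial* if it is a countable directed union of matricial subalgebras.

**Corollary 2** (Braun [2, Theorem 1.2]). *For an equivalence relation $\equiv$ on the positive integers, the following are equivalent.*

1. *For all $n,m,k$, we have $n\equiv m\iff nk\equiv mk$.*
2. *There is a (necessarily unique) subgroup $H\le\mathbb Q_+^\times$ such that $n\equiv m\iff n/m\in H$.*
3. *There is an ultramatricial $F$-algebra $R$ such that $n\equiv m\iff M_n(R)\cong M_m(R)$.*

We use Elliott's classification ([5]; see also [6, Chapter 15]) in the following form.

- **(E1)** Every dimension group is isomorphic to $(K_0(R),\le,[R])$ for some ultramatricial $F$-algebra $R$.
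- **(E2)** Ultramatricial $F$-algebras $R$ and $S$ are isomorphic if and only if $(K_0(R),\le,[R])\cong(K_0(S),\le,[S])$.

These are usually stated over fields, so we recall why they also hold over a principal ideal domain. Finitely generated projective $F$-modules are free. Hence $A=\prod_{i=1}^k M_{a_i}(F)$ has $K_0(A)=\mathbb Z^k$, with order unit $(a_i)$. By Morita equivalence, a homomorphism $A\to M_b(F)$ makes $F^b$ into a module isomorphic to $\bigoplus_i(F^{a_i})^{m_i}$. All multiplicities $m_i\ge0$ with $\sum_i m_ia_i=b$ occur. So for matricial $A$ and $B$, every positive unit-preserving homomorphism $K_0(A)\to K_0(B)$ lifts to a homomorphism $A\to B$, uniquely up to an inner automorphism of $B$. The lift of an injective map is injective. Also, $K_0$ commutes with directed unions.

For (E1), write the dimension group as an increasing union of ordered subgroups $\mathbb Z^{k_j}$ containing $u$, and lift the inclusions.

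For the nontrivial direction of (E2), write $R=\bigcup A_j$ and $S=\bigcup B_j$ as increasing unions of matricial algebras. The $K_0$ groups of these subalgebras, and their positive cones, are finitely generated. So after passing to subsequences, the given isomorphism and its inverse are represented by positive unit-preserving maps
$$K_0(A_1)\to K_0(B_1)\to K_0(A_2)\to K_0(B_2)\to\cdots$$
in which any two consecutive arrows compose to the map induced by inclusion. Lift the arrows one at a time, adjusting each lift by an inner automorphism so that consecutive lifts compose to the inclusion. The lifts then define mutually inverse homomorphisms between $R$ and $S$.

*Proof of Corollary 2.* Let $R$ be ultramatricial and put $u=[R]$. Morita equivalence identifies the ordered group $K_0(M_n(R))$ with $K_0(R)$, and its order unit with $nu$. So by (E2),
$$M_n(R)\cong M_m(R)\iff \Phi(mu)=nu\ \text{ for some }\Phi\in\operatorname{Aut}(K_0(R),\le). \tag{4}$$

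(3)⇒(1). The group $K_0(R)$ is a direct limit of groups $\mathbb Z^k$, so it is torsion-free. Hence the right side of (4) is unchanged when $n$ and $m$ are multiplied by the same positive integer.

(1)⇒(2). By condition 1, whether $n\equiv m$ holds depends only on $n/m$. The set $H=\{n/m: n\equiv m\}$ contains $1$ and is closed under inversion. It is closed under multiplication because $n\equiv m$ and $n'\equiv m'$ imply $nn'\equiv mn'\equiv mm'$.

(2)⇒(3). Apply (E1) to the dimension group given by Theorem 1. For the resulting algebra, the right side of (4) holds exactly when $n/m\in H$. ∎

## References

[1] W. M. Beynon, *Applications of duality in the theory of finitely generated lattice-ordered abelian groups*, Canad. J. Math. 29 (1977), 243–254.

[2] G. Braun, *Characterization of matrix types of ultramatricial algebras*, New York J. Math. 11 (2005), 21–33; arXiv:math/0406302.

[3] J. F. Caillot and F. Wehrung, *Finitely presented, coherent, and ultrasimplicial ordered abelian groups*, arXiv:math/0501432.

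[4] A. L. S. Corner, *Every countable reduced torsion-free ring is an endomorphism ring*, Proc. London Math. Soc. (3) 13 (1963), 687–710.

[5] G. A. Elliott, *On the classification of inductive limits of sequences of semisimple finite-dimensional algebras*, J. Algebra 38 (1976), 29–44.

[6] K. R. Goodearl, *Von Neumann Regular Rings*, 2nd ed., Krieger, 1991.

[7] D. Mundici, *Farey stellar subdivisions, ultrasimplicial groups, and $K_0$ of AF $C^*$-algebras*, Adv. Math. 68 (1988), 23–39.

[8] J. Song, *Semiring isomorphisms between rational function semifields of tropical curves induce isomorphisms between tropical curves*, arXiv:2110.08091.
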